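\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\In}{\mathrm{In}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\both}{{\leftrightarrow}}
\newcommand{\none}{{\circ}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{On Almost-Sure Consensus under\\ Arbitrary Message Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study randomized consensus among synchronous processes whose communication is controlled by a message adversary, i.e., an arbitrary set of infinite sequences of directed graphs. The adversaries that admit deterministic consensus have been characterized. We give characterizations for algorithms that never err and terminate with probability one.

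For repeated consensus, and for a single instance under any suffix-closed adversary, we show that the partition argument is the only obstruction. If it does not apply then private coins suffice, even against a scheduler that sees them. If it applies then no algorithm guarantees success with probability above $2/3$, even with a common coin. The criterion is decidable for $\omega$-regular adversaries.

For a single instance under an arbitrary adversary, with the graph sequence fixed in advance, we characterize solvability by continuous weightings of the broadcasters. In this setting a common coin is strictly stronger than private coins, vanishing error does not imply zero error, and solvability is not a Borel property of the adversary.
\end{abstract}

\begin{IEEEkeywords}
randomized consensus, message adversaries, dynamic networks, almost-sure termination
\end{IEEEkeywords}

\section{Introduction}

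\noindent{\bf Message adversaries.}
In a dynamic network, $n$ processes communicate in rounds, and in each round a directed graph specifies which messages arrive. A \emph{message adversary} is the set of graph sequences that may occur. The model covers link failures as well as round-based versions of asynchrony and crashes \cite{SW89,CS09,AG13}. Its basic question is under which adversaries the processes can reach consensus, i.e., agree on one of their inputs.

\head{Deterministic consensus.}
Consensus is impossible already for two processes that may lose one of their two messages in each round \cite{SW89}. Solvability has been characterized for two processes that never lose both messages \cite{GP20}, and for the adversaries $D^\omega$ that choose each graph freely from a set $D$ \cite{CGP15}. Nowak, Schmid and Winkler \cite{NSW24} then treated all adversaries: consensus is solvable iff the executions with unanimous input $0$ and those with unanimous input $1$ can be separated by a clopen set, in a topology derived from the views of the processes. Recently, Bollig et al.\ \cite{BBF26} characterized repeated consensus in bounded time for two processes and linked it to distributed synthesis.

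\head{Randomized consensus.}
Since Ben-Or \cite{BenOr83}, the standard way around such impossibilities has been to flip coins and require termination only with probability one. Tight conditions are known in particular models, e.g., asynchronous systems with faults \cite{BT85,CM89}. For $D^\omega$, Charron-Bost, F\"ugger and Nowak \cite{CFN15} showed that approximate agreement is solvable iff every graph in $D$ is rooted, and their argument supplies the intersecting rounds that Ben-Or's algorithm needs. It uses a uniform bound on the time that information takes to spread, which general adversaries do not offer.

To our knowledge, the randomized counterpart of \cite{NSW24} has been open. Fraigniaud, Gelles and Lotker \cite{FGL21} observed that randomized algorithms had remained outside the topological theory of distributed computing, and treated symmetry breaking in fault-free systems. Fraigniaud, Patt-Shamir and Rajsbaum \cite{FPR26} name a general theory as a goal, and treat deterministic algorithms under random message loss.

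\begin{table*}[t]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Coins & Scheduler & Repeated, or one-shot and suffix-closed & One-shot, arbitrary adversary\\ \hline
common & static & not partitionable & has a weighting\\ \hline
private & static & not partitionable & has a thin weighting\\ \hline
common & adaptive & not partitionable & has a weighting (for $F_\sigma$; fails for $G_\delta$)\\ \hline
private & adaptive & not partitionable & open\\ \hline
\end{tabular}
\smallskip
\caption{Necessary and sufficient conditions on the message adversary for Las Vegas consensus (Theorems~\ref{thm:repeated}, \ref{thm:oneshot} and~\ref{thm:sep}).}
\label{tab:overview}
\end{table*}

\head{Our contribution to repeated consensus.}
We show that, for every message adversary, consensus can be solved from every starting time iff the adversary is not \emph{partitionable} (Theorem~\ref{thm:repeated}). This is an explicit combinatorial condition, and it is decidable for $\omega$-regular adversaries with any number of processes. The theorem holds for private and for common coins, and for static and adaptive schedulers. It also covers a single instance if the adversary is closed under suffixes, as are adversaries defined by conditions of the form ``in every round'', ``infinitely often'' or ``from some round on''. The same condition characterizes approximate agreement, which extends the solvability result of \cite{CFN15} to all these adversaries.

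\head{Our contribution to one-shot consensus.}
For a single instance under an arbitrary adversary and a static scheduler, we characterize solvability both for a common coin and for private coins (Theorem~\ref{thm:oneshot}). For closed adversaries the conditions can be expressed by a transfinite closure of indistinguishability (Theorem~\ref{thm:closed}). The two conditions differ, and neither is Borel (Theorem~\ref{thm:sep}). Table~\ref{tab:overview} gives an overview, including the cases that we leave open.

\head{Techniques from earlier work.}
The partition argument is classical \cite{BT85}, and so is the use of intersecting quorums \cite{DFG10,RS13}. Our task is to extract quorums from an arbitrary adversary, and to use them although quorums for different starting times may be disjoint. On top of them we run Ben-Or's algorithm with the binding step of \cite{ABY22}. Deciding by a random threshold goes back to \cite{VL96}. Combining restarts with L\'evy's zero-one law, and locating almost-sure success by transfinite iteration, are techniques from stochastic games \cite{GH10,KMSW17}.

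\section{Preliminaries}

There are $n\ge2$ processes $1,\dots,n$, which know $n$ and their identifiers. A \emph{graph} is a directed graph on the processes that contains all self-loops. A \emph{pattern} is a sequence $G=G_1G_2\cdots$ of graphs. In round $s$, process $p$ receives the message of $q$ iff $(q,p)$ is an edge of $G_s$. \emph{Time} $s$ is the end of round $s$, and time $0$ is the start.

A \emph{message adversary} is a nonempty set $A$ of patterns. It is \emph{suffix-closed} if $G_1G_2\cdots\in A$ implies $G_2G_3\cdots\in A$. The terms closed, $F_\sigma$ and $G_\delta$ refer to the product topology on patterns. For $n=2$ we write $\ra$ for the graph in which only the message from $1$ to $2$ arrives, $\la$ for its reverse, and $\both$ and $\none$ for the graphs in which both messages, resp.\ none, arrive.

\head{Views.}
An \emph{event} is a pair of a process and a time. The event $(q,t)$ \emph{reaches} $(p,s)$ in $G$ if $t\le s$ and there are processes $q=p_t,\dots,p_s=p$ such that $(p_{i-1},p_i)$ is an edge of $G_i$ for $t<i\le s$. The \emph{view} $V_p^s(G)$ consists of $p$, $s$ and, for every event $(q,t)$ with $t\ge1$ that reaches $(p,s)$, the set of in-neighbors of $q$ in $G_t$. It determines which events reach $(p,s)$ and the views at these events, including all earlier views of $p$. For each time there are finitely many views. Let
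\[
\In_p^t(G,s)=\{q\mid (q,t)\text{ reaches }(p,s)\text{ in }G\}
\]
and $\In_p^t(G)=\bigcup_{s\ge t}\In_p^t(G,s)$. We write $G\sim H$ if there is a process $p$ with $V_p^s(G)=V_p^s(H)$ for all $s$.

\head{Algorithms and schedulers.}
Each event $(q,s)$ carries a \emph{coin} $r_{q,s}$. This is a uniformly random bit string whose finite length is fixed by the algorithm and may depend on $s$. With \emph{private coins} all these strings are independent. With a \emph{common coin} we have $r_{q,s}=r_s$ for all $q$, where the $r_s$ are independent. A common coin can simulate private coins. Let $\F_s$ be the $\sigma$-algebra generated by the coins up to time $s$.

Processes send everything they know. So the \emph{state} of $p$ at time $s$ is $V_p^s(G)$ together with the coins and inputs of the events that reach $(p,s)$. An \emph{algorithm} maps states to $\{0,1,\bot\}$. A process \emph{decides} the first bit that it outputs, and it continues to communicate afterwards. As usual for solvability questions, local computation is unrestricted.

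A \emph{static scheduler} fixes a pattern in $A$ in advance. An \emph{adaptive scheduler} chooses $G_{s+1}$ as a function of all coins up to time $s$, so that the resulting pattern lies in $A$ for every outcome of the coins.

\head{Consensus.}
In \emph{$t$-consensus}, each event $(q,t)$ carries an input $a_q\in\{0,1\}$, and decisions are taken from time $t$ on. The requirements are \emph{agreement} (all decisions are equal), \emph{validity} (every decision is an input) and \emph{termination} (every process decides). An algorithm is \emph{Las Vegas} against a class of schedulers if agreement and validity always hold, and termination has probability one for all inputs and all schedulers in the class.

\emph{One-shot} consensus is $0$-consensus. \emph{Repeated} consensus asks for $t$-consensus for every $t$; the instances can run in parallel. In \emph{$\eps$-agreement}, every process must eventually output a real number in the interval spanned by the inputs, and the outputs may differ by at most $\eps$.

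\section{Repeated Consensus}

\subsection{The Partition Criterion}

We call $A$ \emph{partitionable at time $t$} if there are $G\in A$ and a process $p$ such that the following holds for every $s$. There are $H\in A$ and a process $q$ with
\[
\In_p^t(G)\cap\In_q^t(H)=\emptyset
\]
such that for every $s'$ some $K\in A$ satisfies
\[
V_p^s(K)=V_p^s(G)\quad\text{and}\quad V_q^{s'}(K)=V_q^{s'}(H).
\]
In words, however long $p$ waits, the adversary can then keep some $q$ waiting as long as it likes, while the two hear from disjoint groups.

\begin{theorem}\label{thm:repeated}
For every message adversary $A$, the following are equivalent.
\begin{enumerate}
\item[(1)] For every $t$, $A$ is not partitionable at time $t$.
\item[(2)] For every $t$, $t$-consensus has a Las Vegas algorithm with private coins against adaptive schedulers.
\item[(3)] For every $t$ there are $\delta>2/3$ and an algorithm with a common coin that, for all patterns in $A$ and all inputs, meets the three requirements of $t$-consensus with probability at least $\delta$.
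\item[(4)] For every $t$ and $\eps>0$, $\eps$-agreement with inputs at time $t$ has a deterministic algorithm.
\end{enumerate}
If $A$ is suffix-closed then each statement is equivalent to its restriction to $t=0$.
\end{theorem}

The constant $2/3$ is optimal. Under any adversary it is attained by using the common coin to choose uniformly among ``all decide $0$'', ``all decide $1$'' and ``all decide their own input''.

\begin{example}\rm
The adversary $\{\ra,\both,\la\}^\omega$ is not partitionable, since a message arrives in every round. The two-process adversary in which a message arrives in infinitely many rounds is partitionable: take $G=\ra^\omega$, $p=1$, $H=\la^\omega$, $q=2$ and $K=\none^{s+s'}\both^\omega$. Yet none of its patterns ever disconnects the processes for good. So the criterion cannot be checked pattern by pattern.
\end{example}

\begin{corollary}
Given a B\"uchi automaton for $A$, it is decidable whether repeated consensus has a Las Vegas algorithm. If $A$ is suffix-closed then the same holds for one-shot consensus.
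\end{corollary}
\begin{proof}
Encode a pattern by $n^2$ sets of natural numbers. Membership in $A$ and reachability between events are definable in monadic second-order logic over $(\mathbb N,<)$. We have $V_p^s(K)=V_p^s(G)$ iff $q$ has the same in-neighbors in $G_u$ and $K_u$ for every event $(q,u)$ with $u\ge1$ that reaches $(p,s)$ in $G$. So (1) is a sentence of this logic, which is decidable \cite{Buchi62}.
\end{proof}

The proof of Theorem~\ref{thm:repeated} has three steps. We first derive quorums from (1). From the quorums we build virtual rounds in which any two processes hear from a common process. Finally we run a randomized algorithm on these rounds.

\subsection{Quorums and Virtual Rounds}

A \emph{stopping rule} for $p$ is a map $\tau:A\to\mathbb N$ such that $V_p^s(G)$ determines whether $\tau(G)=s$. The next proof adapts the interleaving argument which shows that regular Lindel\"of spaces are normal.

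\begin{lemma}\label{lem:quorum}
If $A$ is not partitionable at time $t$ then there are stopping rules $\tau_p^t\ge t$ such that, for every $G\in A$, the sets $Q_p^t(G):=\In_p^t(G,\tau_p^t(G))$ intersect pairwise.
\end{lemma}
\begin{proof}
We consider only views at times $\ge t$ that occur in $A$. For a view $x=V_p^s(G)$ let $\In(x)=\In_p^t(G,s)$. Two views $x,y$ \emph{clash} if they occur in a common pattern of $A$ and $\In(x)\cap\In(y)=\emptyset$. If $x$ clashes with $V_q^{s+1}(H)$, where $s\ge t$, then it clashes with $V_q^s(H)$. Call $x$ \emph{safe} if, for every $H\in A$ and every $q$, it clashes with only finitely many of the views $V_q^{s'}(H)$.

For all $G\in A$ and $p$, some view $V_p^s(G)$ is safe. Suppose not, and let $s$ be so large that $\In_p^t(G,s)=\In_p^t(G)$. There are $H$ and $q$ such that $V_p^s(G)$ clashes with $V_q^{s'}(H)$ for all $s'\ge t$. This gives $\In_p^t(G)\cap\In_q^t(H)=\emptyset$ and, for each $s'$, a pattern $K$ as in the definition of partitionability. Witnesses for a large $s$ also serve for all smaller $s$. So $A$ is partitionable at time $t$, a contradiction.

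Let $m_p(G)$ be the first time at which the view of $p$ is safe. Let $\tau_p^t(G)$ be the first $s\ge m_p(G)$ such that $V_p^s(G)$ clashes with no safe view of time at most $m_p(G)$. There are only finitely many such safe views, so $s$ exists. This defines a stopping rule.

Now let $m_q(G)\le m_p(G)$. The view of $p$ at time $\tau_p^t(G)$ does not clash with the view of $q$ at time $m_q(G)$. Both occur in $G$. Hence $Q_p^t(G)$ meets $\In_q^t(G,m_q(G))$, which is contained in $Q_q^t(G)$.
\end{proof}

Lemma~\ref{lem:quorum} says nothing about quorums for different values of $t$. We compensate for this by making a process wait for all its earlier quorums as well.

\begin{lemma}\label{lem:virtual}
Assume (1) and fix $t$. There are stopping rules $t=e_p^0<e_p^1<\cdots$ for each $p$ such that, for every $G\in A$ and $k\ge1$, the sets
\[
R_p^k=\{q\mid (q,e_q^{k-1})\text{ reaches }(p,e_p^k)\}
\]
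intersect pairwise.
\end{lemma}
\begin{proof}
We omit the argument $G$. Let $e_p^k$ be the least $s>e_p^{k-1}$ for which there is a \emph{witness} $u\ge t$ with
\begin{enumerate}
\item[(i)] $\tau_p^v\le s$ for all $v$ with $t\le v\le u$, and
\item[(ii)] $e_q^{k-1}\le u$ for all $q\in Q_p^u$.
\end{enumerate}
Such an $s$ exists, because $u=\max_q e_q^{k-1}$ satisfies (ii), and (i) holds for large $s$. The view of $p$ at time $s$ determines whether (i) holds. If it holds then this view determines $Q_p^u$ and the views $V_q^u$ for $q\in Q_p^u$, and hence, by induction on $k$, whether (ii) holds. So $e_p^k$ is a stopping rule.

Let $p$ and $p'$ have witnesses $u\le u'$, and choose $q\in Q_p^u\cap Q_{p'}^u$. By (ii) for $p$ we have $e_q^{k-1}\le u$. By (i) we have $\tau_p^u\le e_p^k$ and $\tau_{p'}^u\le e_{p'}^k$. So $(q,u)$ reaches both $(p,e_p^k)$ and $(p',e_{p'}^k)$, and therefore so does $(q,e_q^{k-1})$.
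\end{proof}

In \emph{virtual round} $k$, process $p$ \emph{posts} a value at time $e_p^{k-1}$. At time $e_p^k$ it \emph{collects} the values posted for this virtual round by the processes in $R_p^k$, all of which are part of its state. Any two processes collect a common value.

\subsection{Proof of Theorem~\ref{thm:repeated}}

\noindent{\bf From (1) to (2).}
Each process $p$ keeps a bit $x_p$, initially its input. Phase $j\ge1$ consists of the virtual rounds $3j-2$, $3j-1$ and $3j$.
\begin{enumerate}
\item Post $x_p$. If all collected values are the same bit $v$ then set $y_p:=v$, otherwise $y_p:=\bot$.
\item Post $y_p$. If all collected values are the same bit $v$ then set $z_p:=v$, otherwise $z_p:=\bot$.
\item Post $z_p$. If all collected values are the same bit $v$ then decide $v$, unless already decided. If some collected value is a bit $v$ then set $x_p:=v$. Otherwise set $x_p:=c_p^j$, where $c_p^j$ is the one-bit coin of $p$ at time $e_p^{3j}$.
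\end{enumerate}

Within a phase, all $y_p\ne\bot$ are equal by Lemma~\ref{lem:virtual}, and hence so are all $z_p\ne\bot$. If all processes start a phase with the same bit then they all decide by the end of it, any new decision is this bit, and they keep it. This gives validity. If some process decides $v$ in phase $j$ then every process collects $v$ in step~3. So all decisions of phase $j$ are $v$, and all processes start phase $j+1$ with $v$. Applied to the first phase with a decision, this gives agreement.

For termination, fix the inputs and an adaptive scheduler. The pattern always lies in $A$, so all times $e_p^k$ are finite. Let $T_j=\min_p e_p^{3j-1}$, and let $p_j$ be the least process that attains the minimum. Let $b_j$ be the bit that $p_j$ collects in step~2 of phase $j$, or $0$ if it collects only $\bot$.

If $z_q\ne\bot$ in phase $j$ then $q$ collected only this bit in step~2, and $p_j$ collected one of the same values. Hence $z_q=b_j$. Let $L_j$ be the event that $c_p^j=b_j$ for all $p$. On $L_j$, all processes start phase $j+1$ with $b_j$, and so they all decide.

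The event $\{e_p^{3j}=s\}$ depends only on $G_1,\dots,G_s$ and hence belongs to $\F_{s-1}$. On this event $T_j\le s-1$, so $b_j$ is also determined by $\F_{s-1}$. It follows that
\[
M_s=\prod_{p\,:\,e_p^{3j}\le s}2\cdot\mathbf 1[c_p^j=b_j]
\]
is a bounded martingale. It equals $1$ for $s<3j$, and its limit is $2^n\mathbf 1_{L_j}$. Thus $\prob(L_j\mid\F_s)=2^{-n}$ whenever $3j>s$.

Let $E$ be the event that all processes decide. We have shown that $\prob(E\mid\F_s)\ge2^{-n}$ for every $s$. By L\'evy's zero-one law \cite[Theorem~14.2]{Williams}, $\prob(E\mid\F_s)$ converges almost surely to $\mathbf 1_E$. Hence $\prob(E)=1$.

\head{From (1) to (4).}
In each virtual round, every process replaces its value by the midpoint of the least and the greatest collected value, as in \cite{CFN16}. If the posted values lie in $[l,h]$ and two processes both collect $c$, then both new values lie in $[(l+c)/2,(c+h)/2]$. So the spread halves in every virtual round.

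\head{From (2) to (3).}
Take $\delta=1$.

\head{From (3) or (4) to (1).}
Suppose that $A$ is partitionable at time $t$, with $G$ and $p$ as in the definition. Consider an algorithm with success probability at least $\delta$, and let $\eta>0$. Give input $0$ to the processes in $\In_p^t(G)$ and input $1$ to all others.

In $G$, process $p$ cannot distinguish these inputs from unanimous input $0$. So there is $s$ such that it decides $0$ by time $s$ with probability at least $\delta-\eta$. Take $H$ and $q$ for this $s$. In $H$, process $q$ cannot distinguish the inputs from unanimous input $1$. So there is $s'$ such that it decides $1$ by time $s'$ with probability at least $\delta-\eta$.

In the pattern $K$ for $s'$, both statements hold. So agreement fails with probability at least $2\delta-1-2\eta$. Hence $2\delta-1-2\eta\le1-\delta$ for every $\eta>0$, i.e., $\delta\le2/3$. For a deterministic $\eps$-agreement algorithm, the same construction produces the outputs $0$ and $1$ in $K$, so $\eps\ge1$.

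\head{Suffix-closed adversaries.}
The last two steps work for each $t$ separately. So it remains to show that a suffix-closed adversary that is partitionable at time $t$ is partitionable at time $0$. For this, delete the first $t$ graphs from all patterns $G,H,K$ in the definition. \qed

\section{One-Shot Consensus}

If $A$ is not suffix-closed then communication may cease before the processes have decided, and fresh coins may become useless. We now describe when consensus is possible nevertheless.

\subsection{Weightings}

A function $f:A\to\mathbb R$ is \emph{view-continuous} if for all $G\in A$, $p$ and $\eps>0$ there is $s$ such that $|f(H)-f(G)|\le\eps$ for all $H\in A$ with $V_p^s(H)=V_p^s(G)$. So every process can approximate $f$ with a known error bound. This is the real-valued analogue of the continuity of decisions in \cite{NSW24}. A view-continuous function is continuous in the product topology, and $G\sim H$ implies $f(G)=f(H)$.

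The set of patterns in which $q$ \emph{broadcasts} at time $t$ is
\[
B_{q,t}=\{G\in A\mid q\in\In_p^t(G)\text{ for all }p\}.
\]
A \emph{weighting} is a family of view-continuous functions $w_{q,t}:A\to[0,1]$, one for each event, such that
\[
w_{q,t}=0\text{ outside }B_{q,t}\qquad\text{and}\qquad\sum_q w_{q,0}=1 .
\]
We write $w(G)$ for the array $(w_{q,t}(G))_{q,t}$. The weighting is \emph{thin} if the set $\{w(G)\mid G\in A\}$ contains only countably many arrays with finite support.

Intuitively, the weights at time $0$ elect a fractional leader, and $w_{q,t}(G)>0$ permits the use of the coin $r_{q,t}$. Thinness says that where the usable coins run out, only countably many cases remain.

\begin{theorem}\label{thm:oneshot}
For every message adversary $A$, one-shot consensus has a Las Vegas algorithm against static schedulers
\begin{enumerate}
\item[(1)] with a common coin iff $A$ has a weighting;
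\item[(2)] with private coins iff $A$ has a thin weighting.
\end{enumerate}
If $A$ is $F_\sigma$ then (1) also holds for adaptive schedulers.
\end{theorem}
\begin{proof}
{\bf From algorithms to weightings.}
Fix a Las Vegas algorithm. For $G\in A$ and an input vector $a$, let $F_a(G)$ be the set of coin outcomes for which some process decides $1$. For each $p$, it coincides up to a null set with the event that $p$ decides $1$. We use two facts.
\begin{enumerate}
\item[(a)] Given $G,p,\eps$, choose $s$ such that $p$ decides by time $s$ with probability at least $1-\eps$. If $V_p^s(H)=V_p^s(G)$ then, by agreement, $\prob(F_a(G)\triangle F_a(H))\le\eps$.
\item[(b)] If $G\notin B_{q,t}$ then some process is never reached by $(q,t)$. So, up to null sets, $F_a(G)$ does not depend on $a_q$ if $t=0$, and with private coins it does not depend on $r_{q,t}$.
\end{enumerate}
Let $f_i(G)=\prob(F_a(G))$ for $a=1^i0^{n-i}$. Validity gives $f_0=0$ and $f_n=1$. So the functions $g_q=|f_q-f_{q-1}|$ have sum at least $1$. Put $w_{q,0}=g_q/\sum_i g_i$. By (a) and (b), these functions are view-continuous and vanish outside $B_{q,0}$. Setting $w_{q,t}=0$ for $t\ge1$ gives a weighting.

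For private coins and $t\ge1$, let instead $w_{q,t}(G)$ be the maximum, over all $a$, of the probability that resampling $r_{q,t}$ changes membership in $F_a(G)$. By (a) and (b), this is again a weighting.

Suppose that $w_{q,t}(G)=0$ for all $q$ and all $t>T$. Then resampling finitely many coins after time $T$ almost surely preserves membership in each $F_a(G)$. Apply Kolmogorov's zero-one law conditionally on the coins up to time $T$. It shows that these finitely many bits determine $F_a(G)$ up to a null set. Hence all entries of $w(G)$ are rational, and $w$ is thin.

\head{From weightings to algorithms.}
Let $w$ be a weighting and $f(G,a)=\sum_q w_{q,0}(G)\,a_q$. For private one-bit coins we use a constant $c\in(0,1/2)$ and
\begin{equation}\label{eq:private}
D(G,a,r)=f(G,a)-c-\sum_{t\ge1}\sum_q\frac{4^{-t}}{n}\,w_{q,t}(G)\,r_{q,t}.
\end{equation}
For a common coin we use times $1\le t_1<t_2<\cdots$, read the coin at time $t_k$ as a sign $\xi_k\in\{-1,1\}$, and put
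\begin{equation}\label{eq:common}
D(G,a,r)=f(G,a)-\frac12-\sum_{k\ge1}8^{-k}\xi_k .
\end{equation}
A process decides $1$ when $D>0$ for all triples $(H,a',r')$, with $H\in A$, that give it its current state. It decides $0$ when $D<0$ for all of them. The actual triple is among these, so agreement holds. We have $D<0$ for unanimous input $0$ and $D>0$ for unanimous input $1$, so validity holds.

If $D(G,a,r)\ne0$ then every process $p$ decides. Indeed, the series converge uniformly, so only finitely many terms matter. By view-continuity, $p$ eventually knows the weights in these terms to any desired accuracy. If $w_{q,t}(G)>0$ then $G\in B_{q,t}$, so $p$ eventually receives the input or coin that this weight multiplies. If $w_{q,t}(G)=0$ then $p$ eventually knows that the term is small, whatever the input or coin is. The signs $\xi_k$ are observed directly. So it remains to show that $D\ne0$ almost surely.

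\head{Static schedulers.}
In \eqref{eq:common}, distinct sequences $(\xi_k)$ give distinct values. So $D=0$ has probability $0$.

For \eqref{eq:private}, let $w$ be thin. On the patterns for which $w(G)$ has finite support, the quantity $D+c$ takes only countably many values, over all $a$ and $r$. Choose $c$ different from all of them. Then $D\ne0$ on these patterns.

If $w(G)$ has infinite support then infinitely many coins have nonzero coefficients, and the coefficients tend to $0$. Select infinitely many of them, each less than a third of the previous one. Given the other coins, at most one outcome of the selected coins yields $D=0$. So again $D=0$ has probability $0$.

\head{Adaptive schedulers.}
Let $A$ be the union of compact sets $A_1\subseteq A_2\subseteq\cdots$. By uniform continuity, choose the times $t_k$ so that $|f(G,a)-f(H,a)|\le8^{-k}/2$ for all $a$ and all $G,H\in A_k$ that agree in the first $t_k$ rounds.

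The first $t_k$ graphs are chosen before $\xi_k$ is flipped. If they extend to a pattern $H\in A_k$, fix one and let $d_k=f(H,a)-\frac12-\sum_{j<k}8^{-j}\xi_j$. Otherwise let $d_k=0$. Let $E_k$ be the event that either $d_k\ge0$ and $\xi_k=-1$, or $d_k<0$ and $\xi_k=1$. It has probability $1/2$ given $\F_{t_k-1}$. So almost surely infinitely many $E_k$ occur.

The actual pattern $G$ lies in $A_k$ for all large $k$. If $G\in A_k$ and $E_k$ occurs then $|D|\ge8^{-k}(1-\frac12-\frac17)>0$.
\end{proof}

\subsection{Closed Adversaries}

For closed $A$, the existence of weightings can be read off from indistinguishability. Call an equivalence relation $E$ on $A$ \emph{compatible} if it contains $\sim$ and is closed in $A\times A$. Then $A/E$ is compact and metrizable. Let $N_{q,t}(E)$ be the set of classes that are not contained in $B_{q,t}$. It is closed, because $B_{q,t}$ is open in $A$. So
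\[
Z_t(E)=\bigcap_q N_{q,t}(E),
\]
the set of classes without a common broadcaster at time $t$, is closed as well. It increases with $t$.

We define a transfinite sequence of compatible relations. Let $E_0$ be the least one. Let $E_{\alpha+1}$ be the least one that contains $E_\alpha$ and merges any two classes that lie in the same connected component of some $Z_t(E_\alpha)$. At a limit ordinal, take the least one that contains all earlier ones. An increasing chain of closed subsets of $A\times A$ becomes constant at a countable ordinal. Call the final relation $E_\infty$.

\begin{theorem}\label{thm:closed}
Let $A$ be closed. Then $A$ has a weighting iff $Z_0(E_0)=\emptyset$, and it has a thin weighting iff $Z_0(E_\infty)=\emptyset$.
\end{theorem}
\begin{proof}
A function $f$ that is continuous on $A$ and agrees on $\sim$-related patterns is view-continuous. Otherwise there are $G,p,\eps$ and patterns $H_s$ with $V_p^s(H_s)=V_p^s(G)$ and $|f(H_s)-f(G)|>\eps$. A limit point $H$ of the $H_s$ then has $H\sim G$ and $f(H)\ne f(G)$. In particular, continuous functions on $A/E$ are view-continuous on $A$ for every compatible $E$.

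Let $w$ be a weighting. The relation $w(G)=w(H)$ is compatible, so it contains $E_0$. If it contains a compatible relation $E$ then $w_{q,t}$ vanishes on $N_{q,t}(E)$, and hence $Z_0(E)=\emptyset$.

Suppose that $w$ is thin and constant on the classes of $E_\alpha$. On $Z_t(E_\alpha)$ all $w_{q,s}$ with $s\ge t$ vanish. So $w$ takes countably many values there, and by continuity it is constant on each connected component. Thus it is constant on the classes of $E_{\alpha+1}$. Limit steps are immediate, so $w$ is constant on the classes of $E_\infty$. This proves necessity in both cases.

If $Z_0(E_0)=\emptyset$, choose continuous functions $h_q\ge0$ on $A/E_0$ with zero sets $N_{q,0}(E_0)$. Dividing them by their sum, and using weight $0$ at later times, gives a weighting.

Now suppose that $Z_0(E_\infty)=\emptyset$. Write $Y=A/E_\infty$, $Z_t=Z_t(E_\infty)$ and $Z=\bigcup_tZ_t$. Each $Z_t$ is compact and totally disconnected, so it has a base of relatively clopen sets. Let $\mathcal R$ be the set of continuous real functions on $Y$ that take countably many values on $Z$.

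\emph{The set $\mathcal R$ is uniformly dense.} Let $g_0$ be continuous and $\eps>0$. Assume that $g_t$ takes finitely many values on $Z_t$, which is true for $t=0$. Partition $Z_{t+1}$ into finitely many relatively clopen pieces on which $g_t$ varies by less than $\eps2^{-t-1}$, and by less than any gap between those values. Replace $g_t$ on each piece by one of its values there, taken on $Z_t$ if the piece meets $Z_t$. By Tietze's theorem, the change extends to $Y$ with norm at most $\eps2^{-t-1}$. The resulting function $g_{t+1}$ agrees with $g_t$ on $Z_t$ and takes finitely many values on $Z_{t+1}$. The limit of the $g_t$ lies in $\mathcal R$ and is within $\eps$ of $g_0$.

\emph{Every closed $N\subseteq Y$ is the zero set of some $h\in\mathcal R$ with values in $[0,1]$.} For $N=\emptyset$ take $h=1$. Otherwise let $d=\dist(\cdot,N)$ in a metric bounded by $1$. By Urysohn's lemma, density and truncation, there are $h_j\in\mathcal R$ with values in $[0,1]$ that equal $1$ where $2^{-j-1}\le d\le2^{-j}$, and vanish unless $2^{-j-2}<d<2^{-j+1}$. Take $h=\sum_{j\ge0}2^{-j-1}h_j$. At each point only finitely many terms are nonzero, so $h\in\mathcal R$.

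Let $w_{q,t}$ be such a function for $N_{q,t}(E_\infty)$, and divide the functions with $t=0$ by their sum. This is a weighting whose members lie in $\mathcal R$. If $w(y)$ has finite support then $y\in Z$, so each entry of $w(y)$ lies in a fixed countable set. Hence $w$ is thin.
\end{proof}

\subsection{Separations}

The equivalences of Theorem~\ref{thm:repeated} fail for one-shot consensus in general.

\begin{theorem}\label{thm:sep}
For one-shot consensus the following hold, where schedulers are static in (1)--(3).
\begin{enumerate}
\item[(1)] Some closed two-process adversary has no Las Vegas algorithm, even with a common coin. Yet for every $\eps>0$ it admits $\eps$-agreement, and consensus with private coins, sure termination and error probability at most $\eps$.
\item[(2)] For either kind of coin, the closed two-process adversaries with a Las Vegas algorithm form a non-Borel subset of the space of compact sets of patterns.
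\item[(3)] Some closed four-process adversary has a Las Vegas algorithm with a common coin, but none with private coins.
\item[(4)] Some $G_\delta$ four-process adversary has a Las Vegas algorithm with a common coin against static schedulers, but none against adaptive schedulers.
\end{enumerate}
\end{theorem}

For (1) and (2), let $\Gamma=\{\ra,\both,\la\}$. A \emph{tree} is a nonempty prefix-closed set $T\subseteq\Gamma^*$ in which every node has zero or three children. The adversary $A_T$ consists of the infinite branches of $T$ and, for each leaf $u$, the patterns $u\ra^\omega$, $u\none^\omega$ and $u\la^\omega$. It is closed.

We use the standard geometric picture of two-process executions \cite{GP20}. The processes keep \emph{estimates}, initially $x_1=0$ and $x_2=1$. When $p$ receives a message from $q\ne p$, it replaces $x_p$ by $(x_p+2x_q)/3$. For $u\in\Gamma^s$, the estimates after $u$ are multiples of $3^{-s}$ and span an interval $I(u)$ of length $3^{-s}$. The intervals $I(u\ra)$, $I(u\both)$ and $I(u\la)$ trisect $I(u)$, with $I(u\both)$ in the middle. The common limit of the estimates is a continuous surjection $x:\Gamma^\omega\to[0,1]$.

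Suppose that $G\ne H$ and $x(G)=x(H)$. After their longest common prefix $v$, the two patterns enter adjacent thirds of $I(v)$ and then stay at the common endpoint. So $\{G,H\}$ is $\{v\ra\la^\omega,v\both\la^\omega\}$ or $\{v\la\ra^\omega,v\both\ra^\omega\}$. In both cases $G\sim H$.

\begin{lemma}\label{lem:tree}
If $T$ has uncountably many branches then $A_T$ has a thin weighting. Otherwise it has no weighting.
\end{lemma}
\begin{proof}
If there are uncountably many branches then their image under $x$ is an uncountable compact set. So it carries an atomless probability measure $\mu$. The function $\varphi(y)=\mu([0,y])$ is continuous, and it is constant on $I(u)$ for every leaf $u$. Hence, in every $G\in A_T$, the numbers $\varphi(x_1)$ and $\varphi(x_2)$ converge to a common limit $f(G)$. At time $s$ they differ from $f(G)$ by at most the largest measure of an interval of length $3^{-s}$. So $f$ is view-continuous. Put $w_{1,0}=1-f$, $w_{2,0}=f$ and, for $t\ge1$,
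\[
w_{q,t}=\dist\big(f,\ \{\varphi(i3^{-t})\mid 0\le i\le3^t\}\big).
\]
If $G\notin B_{q,t}$ then the estimate of the other process is constant from time $t$ on, which gives $w_{q,t}(G)=0$. The array $w(G)$ is a function of $f(G)$, and it has finite support only if $f(G)$ lies in a fixed countable set. So $w$ is a thin weighting.

Now suppose that there are countably many branches and that $w$ is a weighting. Let $f=w_{2,0}$, so that $f(\ra^\omega)=0$ and $f(\la^\omega)=1$. Define $\rho:\Gamma^\omega\to A_T$ as the identity on branches, and as $u\ra^\omega$ on the patterns that start with a leaf $u$. Then $g=f\circ\rho$ is continuous and has countable range. Since $u\ra^\omega\sim u\none^\omega\sim u\la^\omega$, we have $g=f$ on $A_T\cap\Gamma^\omega$.

Let $G\ne H$ satisfy $x(G)=x(H)$, with $v$ as above. If some prefix of $v$ is a leaf then $\rho(G)=\rho(H)$. Otherwise $G,H\in A_T$ and $G\sim H$. In both cases $g(G)=g(H)$. As $x$ is a quotient map, $g$ induces a continuous function on $[0,1]$. It has countable range and takes the values $0$ and $1$, which is impossible.
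\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
(1) Let $T$ have exactly one branch. By Lemma~\ref{lem:tree} and Theorem~\ref{thm:oneshot}, there is no Las Vegas algorithm for $A_T$.

Cut $T$ at a depth $s$ so large that the resulting finite tree has $N\ge2/\eps$ leaves. Their intervals tile $[0,1]$. Let $\psi:[0,1]\to[0,1]$ be the increasing piecewise linear bijection that maps each tile to an interval of length $1/N$. At time $s$ both estimates lie in one tile. So the numbers $z_p=(1-\psi(x_p))a_1+\psi(x_p)a_2$ differ by at most $1/N$. A process that has not heard from the other has $z_p=a_p$, so $p$ can always compute $z_p$. This solves $\eps$-agreement.

For consensus, process $1$ initially draws $\theta$ uniformly from the points $(i-\frac12)/M$, $1\le i\le M$, where $M\ge2/\eps$ is a power of two. Process $p$ decides $1$ iff $z_p>\theta$. If process $2$ has not received $\theta$ then $z_2\in\{0,1\}$, and it does not need $\theta$. The error probability is at most $1/N+1/M\le\eps$.

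(2) For a nonempty closed set $C\subseteq\Gamma^\omega$, let $T_C$ consist of the empty word and all one-letter extensions of prefixes of members of $C$. Its branches are exactly the members of $C$, and the map $C\mapsto A_{T_C}$ is continuous. By Hurewicz's theorem \cite[Theorem~27.5]{Kechris}, the uncountable compact subsets of $\Gamma^\omega$ form a $\mathbf\Sigma^1_1$-complete set. The claim follows from Lemma~\ref{lem:tree} and Theorem~\ref{thm:oneshot}. (A related reduction is used in topological dynamics \cite{DG21}.)

For (3) and (4) we use the groups $\{1,2\}$ and $\{3,4\}$. For bits $i,j$ and $\alpha,\beta\in\{0,1\}^\omega$, define the pattern $\langle i\alpha,j\beta\rangle$ as follows. In round $1$, the members of each group hear each other. Moreover, the first group hears the second iff $i=1$, and the second hears the first iff $j=1$. In round $s+1\ge2$, processes $1$ and $2$ hear each other iff $\alpha_s=1$, processes $3$ and $4$ hear each other iff $\beta_s=1$, and there are no edges between the groups. So the views in the first group carry exactly the prefixes of $i\alpha$, and those in the second exactly the prefixes of $j\beta$.

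Let $C\subseteq\{0,1\}^\omega$, and let $\val:C\to[0,1]$ be continuous and onto. Let $A$ consist of the patterns $\langle i\alpha,j\beta\rangle$ with $\alpha,\beta\in C$ such that $\val(\alpha)$ and $\val(\beta)$ are the same number $y$, where $i=1$ unless $y=0$, and $j=1$ unless $y=1$. We call $y$ the \emph{value} of the pattern. Patterns of equal value are linked by
\begin{equation}\label{eq:link}
\langle i\alpha,j\beta\rangle\sim\langle i\alpha,j'\beta'\rangle\sim\langle i'\alpha',j'\beta'\rangle .
\end{equation}
Setting $w_{1,0}=1-y$, $w_{3,0}=y$ and all other weights to $0$ gives a weighting. So there is a Las Vegas algorithm with a common coin against static schedulers.

(3) Let $C=\{0,1\}^\omega$ and let $\val$ be binary expansion. Then $A$ is closed. Let $w$ be any weighting. Since $B_{q,t}=\emptyset$ for $t\ge1$, every $w(G)$ has finite support. By \eqref{eq:link}, $w_{3,0}+w_{4,0}$ is a function of the value. This function is continuous on $[0,1]$, because $\val$ is a quotient map. It equals $0$ at $y=0$ (take $i=0$) and $1$ at $y=1$ (take $j=0$). So its range is uncountable, and $w$ is not thin.

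(4) Read $\alpha$ in blocks of two bits, where $0b$ is a \emph{pause} and $1b$ is the \emph{digit} $b$. Let $C$ consist of the sequences with infinitely many digits, and let $\val(\alpha)$ be the number with these binary digits. Then $A$ is $G_\delta$.

Fix the inputs $(0,0,1,1)$ and any algorithm that is Las Vegas against static schedulers. By \eqref{eq:link}, the event that process $1$ decides $1$ is, up to null sets, the same event $F_y$ for all patterns of value $y$. Validity gives $\prob(F_0)=0$ and $\prob(F_1)=1$.

Choose odd times $s_1<s_2<\cdots$ and, for each $y\in(0,1)$ with denominator $2^k$ in lowest terms, an event $F'_y\in\F_{s_k}$, such that $\sum_y\prob(F_y\triangle F'_y)\le1/2$. This is possible because every event can be approximated by events that depend on finitely many coins.

The scheduler plays $\langle1\alpha,1\alpha\rangle$. It writes the $k$-th digit in the two rounds after time $s_k$, and pauses otherwise. Let $[l,h]$ be the dyadic interval determined by the digits so far, and let $y$ be its midpoint. The next digit is $0$ if $F'_y$ has occurred, and $1$ otherwise. The resulting pattern always lies in $A$.

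With probability at least $1/2$, every $F'_y$ agrees with $F_y$, the event $F_0$ fails and $F_1$ occurs. Then, by induction, $F_l$ fails and $F_h$ occurs at all times. Suppose that process $1$ nevertheless decides. Take the prefix played up to the end of the current block, and continue it with digits $0$ only, or with digits $1$ only. This gives patterns of values $l$ and $h$ in which process $1$ takes the same decision. Only countably many patterns arise in this way. So, outside a null set, $F_l$ and $F_h$ agree, a contradiction. Hence termination fails with probability at least $1/2$.
\end{proof}

\section{Conclusions and Open Problems}

For repeated consensus, and for suffix-closed adversaries, randomized solvability is now completely determined. The best success probability with a common coin is either $2/3$ or $1$. In the second case it is attained by a Las Vegas algorithm with private coins against adaptive schedulers (Theorem~\ref{thm:repeated}). For one-shot consensus under arbitrary adversaries we have determined solvability against static schedulers, and against adaptive schedulers for a common coin and $F_\sigma$ adversaries (Theorem~\ref{thm:oneshot}).

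We do not have a characterization of one-shot consensus against adaptive schedulers in the remaining cases. By Theorem~\ref{thm:sep}(4), it needs more than weightings. We also do not know whether one-shot solvability is decidable for $\omega$-regular adversaries that are not suffix-closed. Finally, our algorithms use unbounded messages, and it is open which adversaries admit Las Vegas consensus with messages of bounded size.

\end{document}
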